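# Identifiability of Causal Parents and Nonlinear Causal Effects using a Single Binary Instrument

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a linear instrumental variable model, identifying the effects of $s$ confounded causes takes at least $s$ instruments, even if the effect is sparse. We show that this requirement disappears in generic nonlinear models. We study nonparametric structural causal models on a cube, in which each variable is smooth and increasing in its own noise term and all noise terms may be dependent. The graph, the causal order and the targets of the instrument are unknown, and covariates may be descendants of the response. We prove that one binary instrument generically identifies its own targets and the parent set of each of its other descendants. The causal mechanism of such a descendant is generically identified if and only if each of its parents descends from the instrument and has a parent, possibly the instrument, outside the parent set. Here, "generically" means with probability one under an arbitrarily small random perturbation of any model, and also outside a meagre set. We give an estimator with finite sample coverage and prove its consistency.

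## 1 Introduction

Instrumental variables make it possible to learn causal effects under hidden confounding. In linear models, the classical theory asks for as many instruments as covariates. Pfister and Peters (2022) showed that, for a sparse effect, this number can drop to the number of causal parents of the response $Y$. Their graphical criterion requires node-disjoint paths from the instruments to all parents. Their generic guarantee is lost if the covariates include children of $Y$, because a child can imitate the response. They asked how far such results carry over to nonlinear models.

We answer this question for nonparametric models with monotone noise. Consider Figure 1.

```
               ┌──► X^1 ──┐
 [I] ──► M ────┼──►  ...  ┼──► Y ──► Z
               └──► X^s ──┘
```

*Figure 1: The instrument $I$ is binary. Hidden variables may act on all other nodes at once.*

In a linear model with this graph and $s\ge2$, the effect on $Y$ is not identified, however many instruments act on $M$. Also, $Z$ provides a sparser explanation than the true parents. Now suppose that the mechanisms are nonlinear and the graph is unknown. Can two environments tell us that $X^1,\dots,X^s$ are the parents of $Y$? Can they determine the joint effect of these parents, an unknown function of $s$ arguments? For generic models both answers are yes, for every $s$. Theorem 3 and Proposition 4 settle the two questions for every graph.

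The proof studies the map that sends each unit to the values it would take if the instrument were switched. Every candidate causal order yields a candidate for this map. If the instrument does not act directly on $Y$, the candidate must solve a functional equation. Our main step shows that generic confounding makes this equation unsolvable for every order that conflicts with the true map.

The closest earlier results are those of Torgovitsky (2015) and D'Haultfœuille and Février (2015). Working in the nonseparable triangular model (see also Imbens and Newey, 2009), they showed that a binary instrument can identify a structural function, by iterating a quantile transformation towards a fixed point. The second part of the proof of Theorem 2 adapts their idea. Their supplements and Gunsilius (2023) treat several regressors. In all of this work, the regressors, the form of the first stage and the exclusion restriction are given in advance. Loh (2023) proves generic identification with a discrete instrument in an additive model, and Caetano and Escanciano (2021) use covariate-dependent first stages to identify several effects with one instrument. Huang et al. (2024) and Schur et al. (2026) extend the sparse linear theory to two-sample data.

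In causal discovery, invariance across environments was introduced as a tool for finding parents by Peters et al. (2016). Rothenhäusler et al. (2015) identify linear models with hidden variables from three environments. Montagna (2025) and Montagna and Locatello (2026) identify nonlinear graphs from three environments when the noise terms are independent. Constraint-based methods allow for hidden variables and nonlinearity (Mooij et al., 2020), but in general return equivalence classes. We are not aware of an earlier result that identifies parent sets nonparametrically from a fixed number of environments when all variables are confounded.

Section 2 defines the model. Section 3 gives conditions for identifiability, and Section 4 turns them into a graphical criterion. Section 5 treats estimation. The proof that wrong orders are rejected is in Appendix B.

## 2 IV Models with Monotone Mechanisms

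Let $V=\{1,\dots,d\}$ and $Q=[0,1]^V$. We observe $X\in Q$ and $I\in\{0,1\}$ from the structural causal model
$$X^j:=f_j\big(X^{\mathrm{PA}(j)},I,N^j\big),\qquad j\in V. \tag{1}$$
Throughout, smooth means $C^\infty$ up to the boundary. A *model* satisfies the following.

- The instrument $I$ takes both values with positive probability and is independent of $N$.
- The noise vector $N$ has a smooth, strictly positive density on $Q$. Its components may be dependent, which accounts for hidden confounding.
- Each $f_j$ is smooth, and $f_j(x,k,\cdot)$ maps $[0,1]$ onto itself with strictly positive derivative.
- The parent relation on $V$ is acyclic, and $f_j$ may depend on $I$ only if $j$ belongs to a set $D$ of *targets*.

Let $\psi_j^k$ be the inverse of $f_j$ in the noise argument when $I=k$, so that $N^j=\psi_j^I(X)$. It is a function of $(x_{\mathrm{PA}(j)},x_j)$. For $j\notin D$ we write $\psi_j=\psi_j^0=\psi_j^1$. The map $\Psi_k=(\psi_j^k)_{j\in V}$ is a diffeomorphism of $Q$. The law $P_k$ of $X$ given $I=k$ therefore has a smooth positive density $p_k$. Given the mechanisms $\psi$, the noise density and $p:=p_0$ determine each other, so we parametrize models by $(\psi,p)$.

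The response $Y$ is any one of the variables, and we identify it with its index. An *explanation* is a model that induces the same $P_0$ and $P_1$ and in which $Y$ is not a target. Its graph, mechanisms and noise law are otherwise arbitrary. A set $S$ is *feasible* if it is the parent set of $Y$ in some explanation.

### 2.1 Graphical representation and transport map

The graph $\mathcal G$ has an edge $i\to j$ for $i\in \mathrm{PA}(j)$ and an edge $I\to j$ for $j\in D$. Hidden variables are not drawn, and $\mathrm{PA}(j)$ never includes $I$. Let $A\subseteq V$ be the set of descendants of $I$.

The *transport map* $T=\Psi_1^{-1}\circ\Psi_0$ pushes $P_0$ to $P_1$. It is determined recursively by
$$\psi_j^1(Tx)=\psi_j^0(x),\qquad j\in V. \tag{2}$$
Thus $T_j(x)$ is a function of $x_j$, $x_{\mathrm{PA}(j)}$ and $(Tx)_{\mathrm{PA}(j)}$. It is strictly increasing in $x_j$ and vanishes exactly when $x_j=0$. For $j\notin A$, it equals $x_j$.

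For an ordered list $W$ of distinct nodes, let $K^W$ be the Knothe–Rosenblatt map between the laws of $X^W$ under $P_0$ and $P_1$ (Rosenblatt, 1952; Knothe, 1957). This is the unique continuous map between these laws whose $i$-th component depends only on the first $i$ coordinates and is strictly increasing in the $i$-th. It is obtained by successively matching conditional quantiles, so it is smooth and determined by $(P_0,P_1)$.

We call a list *compatible* if each of its members in $A$ is preceded by all of its parents. In that case $T_W$ depends only on $x_W$ and has the triangular form above. Uniqueness then gives $K^W=T_W$.

## 3 Identifiability in Nonlinear IV Models

We first derive an observable consequence of the exclusion restriction. For a list $W$ not containing $Y$, let $\ell_k(w)$ be the logarithm of the conditional density of $Y$ at $0$, given $X^W=w$ and $I=k$.

**Proposition 1.** *Let $W$ be the list of predecessors of $Y$ in a causal order of some explanation. Then there is a smooth function $h$ with*
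$$\ell_0(w)-\ell_1(K^Ww)=h(w)-h(K^Ww)\qquad\text{for all }w\in[0,1]^W. \tag{3}$$

*Proof.* Let $g(w,y)$ be the inverse mechanism of $Y$ in the explanation. On the list $(W,Y)$, the transport map of the explanation equals $K^{(W,Y)}(w,y)=(K^Ww,\tau_w(y))$. Since $Y$ is not a target, (2) gives $g(K^Ww,\tau_w(y))=g(w,y)$. Quantile matching gives $\tau_w(0)=0$ and $\log\tau_w'(0)=\ell_0(w)-\ell_1(K^Ww)$. Differentiating at $y=0$ yields (3) with $h=\log\partial_yg(\cdot,0)$. ∎

Next we need local versions of the total effects in a linear model. Put $B_{il}(x)=-\partial_l\psi_i^0(x)/\partial_i\psi_i^0(x)$ for $l\in\mathrm{PA}(i)$, and $B_{il}=0$ otherwise. For $i\in V$, define a function on $D\times Q$ by
$$C_i(j,x)=\big[(\mathrm{Id}-B(x))^{-1}\big]_{ij}.$$
This is the sum, over directed paths from the target $j$ to $i$, of the products of the local edge coefficients. It involves only the mechanisms and coordinates of $i$ and its ancestors.

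We consider the following assumptions.

**(A1)** For each $j\in D$ and each $x_{\mathrm{PA}(j)}$, the equation $\psi_j^0=\psi_j^1$ has finitely many solutions $x_j$.

**(A2)** If (3) has a smooth solution for a list $W$, then $Y\notin D$ and $(W,Y)$ is compatible.

**(A3)** Let $S\subseteq V\setminus\{Y\}$ contain no descendant of $Y$, and let $\mathrm{PA}(Y)\not\subseteq S$. Then, for some $\bar x$, the function $C_Y$ is not a linear combination of the $C_i$, $i\in S$, on $D\times\{x:x_{S\cup\{Y\}}=\bar x\}$.

**(A4)** For a dense set of $\bar x$, the functions $C_i$, $i\in\mathrm{PA}(Y)$, are linearly independent on $D\times\{x:x_{\mathrm{PA}(Y)}=\bar x\}$.

(A1) limits how often the two versions of a mechanism cross, and (A2) rules out wrong orders. (A3) and (A4) replace the image and rank conditions of the linear theory. There, each $C_i$ is a vector with one entry per instrument. Here it also varies with the remaining coordinates, so the rank is no longer limited by the number of instruments.

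**Theorem 2 (Identifiability of parents and mechanisms).** *Consider a model satisfying (A1) and (A2).*

1. *If $Y\in D$, then no set is feasible.*
2. *If $Y\in A\setminus D$ and (A3) holds, then every feasible set contains $\mathrm{PA}(Y)$ and contains no descendant of $Y$.*
3. *If $Y\in A\setminus D$ and (A4) holds, then in every explanation with parent set $\mathrm{PA}(Y)$ the inverse mechanism of $Y$ equals $\varphi\circ\psi_Y$, for some increasing diffeomorphism $\varphi$ of $[0,1]$.*

The function $\varphi$ only relabels the noise. It changes neither the counterfactual $f_Y(x',\psi_Y(x,y))$ nor the interventional distribution function
$$P\big(Y\le y\mid \mathrm{do}(X^{\mathrm{PA}(Y)}=x)\big)=P\big(\psi_Y(X)\le\psi_Y(x,y)\big). \tag{4}$$

*Proof.* Take an explanation with parent set $S$, inverse mechanism $g(x_S,x_Y)$ and list of predecessors $W\supseteq S$. By Proposition 1 and (A2), we have $Y\notin D$, which proves the first statement. Moreover, $(W,Y)$ is compatible. The explanation's transport map on $(W,Y)$ therefore equals $K^{(W,Y)}=T_{(W,Y)}$, and hence $g\circ T=g$. If $Y\in A$, all descendants of $Y$ lie in $A$, so compatibility also shows that $W$ contains none of them.

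We now show that $g$ is constant on each *leaf*
$$L=\{x:\psi_j(x)=c_j\text{ for all }j\notin D\}.$$
A leaf is compact and connected, being the image of $[0,1]^D$ under $\Psi_0^{-1}$. By (2), it is invariant under $T$. A fixed point of $T$ satisfies $\psi_j^0(x)=\psi_j^1(x)$ for all $j\in D$. Going through the coordinates in a causal order, (A1) shows that $L$ contains finitely many fixed points.

For $x\in L$, let $\Omega$ be the closure of $\{T^kx:k\in\mathbb Z\}$. Then $T\Omega=\Omega$, and $g$ is constant on $\Omega$. The map $T$ preserves the lexicographic order associated with a causal order. The lexicographic minimum of $\Omega$ is therefore a fixed point. So $g$ takes finitely many values on the connected set $L$, and it is constant there.

The Jacobian of $\Psi_0$ is $\operatorname{diag}(\partial_i\psi_i^0)(\mathrm{Id}-B)$. Hence, for $j\in D$, the vector $(C_i(j,x))_{i\in V}$ is tangent to the leaf through $x$. Differentiating $g$ along it gives
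$$C_Y(j,x)=-\sum_{i\in S}\frac{\partial_ig}{\partial_Yg}(x_S,x_Y)\,C_i(j,x)\qquad\text{on }D\times Q. \tag{5}$$
The coefficients are constant once $x_{S\cup\{Y\}}$ is fixed. Thus (A3) implies $\mathrm{PA}(Y)\subseteq S$.

Finally, let $S=\mathrm{PA}(Y)$. Equation (5) also holds with $\psi_Y$ in place of $g$. Subtract the two equations, and note that $C_i$ does not depend on $x_Y$ for $i\in S$. By (A4) and continuity, $\partial_ig/\partial_Yg=\partial_i\psi_Y/\partial_Y\psi_Y$ for all $i\in S$. It follows that $\varphi:=g(x_S,f_Y(x_S,\cdot))$ does not depend on $x_S$. ∎

## 4 Graphical Characterization

In the linear theory, edge coefficients are drawn at random. We instead perturb an arbitrary model by random series.

Fix a smooth $\chi:\mathbb R\to[0,1]$ that equals one on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$. A *bump* is a product $\prod_j\chi((x_j-c_j)/\varepsilon_j)$ with rational $c_j$ and rational $\varepsilon_j>0$. The *dictionary* consists of all products of a monomial and a bump. It is countable and contains all monomials.

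**(B0)** Let $(\bar\psi,\bar p)$ be any model with graph $\mathcal G$, and set
$$\psi_j^k=\bar\psi_j^k+x_j(1-x_j)\sum_\phi\xi_{j,k,\phi}\,\phi,\qquad p\propto\bar p+\sum_\phi\xi_\phi\,\phi .$$
The sums run over the dictionary in the variables on which the function may depend. There is one series for each non-target and there are two for each target. The coefficients are independent and have Lebesgue densities. They obey deterministic bounds under which the series converge absolutely in every $C^r$ norm and $\partial_j\psi_j^k$ and $p$ stay positive.

The perturbation in (B0) can be arbitrarily small. The graphical conditions are as follows.

**(B1)** Every parent of $Y$ is a descendant of $I$.

**(B2)** Every parent of $Y$ is a target or has a parent outside $\mathrm{PA}(Y)$.

**Theorem 3 (Identifiability of parents and mechanisms, graph version).** *Let $\mathcal G$ be any graph and assume (B0). With probability one, the following hold for all $Y\in V$.*

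1. *If $Y\in D$, then no set is feasible.*
2. *If $Y\in A\setminus D$, then $\mathrm{PA}(Y)$ is feasible and is contained in every feasible set. In particular, it is the unique sparsest feasible set.*
3. *If $Y\in A\setminus D$ and (B1) and (B2) hold, then all explanations with parent set $\mathrm{PA}(Y)$ have the true mechanism for $Y$, up to relabelling of the noise.*

*The models with graph $\mathcal G$ for which one of these statements fails form a meagre set in the $C^\infty$ topology.*

Only the true model is assumed to be generic. The competing explanations are arbitrary. The next result shows that the graphical conditions cannot be weakened.

**Proposition 4 (Necessity).** *Consider any model with $Y\notin D$.*

1. *If $Y\notin A$, then the empty set is feasible.*
2. *If (B1) or (B2) fails, then some explanation with the same graph has a different interventional distribution function (4).*

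*Proof.* If $Y\notin A$, then $Y$ has the same law in both environments. Order the variables with $Y$ first and make all other variables targets. Taking successive conditional distribution functions as inverse mechanisms gives an explanation with uniform noise.

For the second part, let $\iota(x)=x_i$ if the parent $i$ violates (B1), and $\iota(x)=\psi_i(x)$ if it violates (B2). In both cases $\iota$ is a function of $x_{\mathrm{PA}(Y)}$ with range $[0,1]$. Also, $\iota(X)$ is a smooth function of $N^{V\setminus\{Y\}}$ alone. Put $\varphi(t,z)=z+tz(1-z)/2$, and replace $\psi_Y$ by $\varphi(\iota,\psi_Y)$ and $N^Y$ by $\varphi(\iota(X),N^Y)$. This transforms $N$ by a diffeomorphism of $Q$ that does not involve $I$, and it leaves $X$ unchanged. So we obtain an explanation.

Let $F$ and $\tilde F$ be the distribution functions of the old and new noise of $Y$. Equality of (4) in both models would give $\tilde F(\varphi(t,\frac12))=F(\frac12)$ for all $t\in[0,1]$. This is impossible because $\tilde F$ is strictly increasing. ∎

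The construction in the second part works for an instrument with any number of values. If the criterion fails, no richer instrument with the same targets can identify the mechanism.

Together, the two results show that $(P_0,P_1)$ generically determines $D$, $A$ and all edges pointing into $A\setminus D$. Indeed, the targets are the nodes without a feasible set, and the nodes outside $A$ are those for which the empty set is feasible. If $I$ has one child and $A=V$, the entire graph is identified.

**Example 5.**

1. In Figure 1, each $X^i$ descends from $I$ and has the parent $M\notin\mathrm{PA}(Y)$. The graph and the mechanism of $Y$ are generically identified.
2. Consider $I\to X^1\to X^2\to Y$ with the additional edge $X^1\to Y$. The parents of $Y$ are generically identified. Its mechanism is not, since $X^2$ violates (B2).
3. Add to the previous graph a node $X^3$ and the single edge $X^3\to X^2$. Now (B2) holds, although $X^3$ is unaffected by $I$ and confounded with $Y$.

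*Proof of Theorem 3.* We verify the assumptions of Theorem 2. We use Lemma 7(a) of Appendix A, which says that linearly independent functionals of the random functions have a joint density.

*Regarding (A1).* For $j\in D$, the function $\omega_j=(\psi_j^1-\psi_j^0)/(x_j(1-x_j))$ is smooth. Condition on all coefficients except those of $1,x_j,\dots,x_j^d$ in $\psi_j^1$. Suppose that $\partial_j^r\omega_j=0$ for $r=0,\dots,d$ at some point $(x_{\mathrm{PA}(j)},x_j)$. Then these $d+1$ coefficients are a smooth function of that point, which ranges over a cube of dimension at most $d$. This has probability zero. So, almost surely, all zeros of $\omega_j$ in $x_j$ have finite order, and (A1) follows.

*Regarding (A2).* Appendix B shows that (A2) holds almost surely.

*Regarding (A3) and (A4).* Let $i\in A\setminus D$ have a parent $u$ outside a set $S'$. Let $R$ contain neither $i$ nor any descendant of $i$, and fix $\bar x\in(0,1)^{S'}$. We claim that, almost surely, $C_i$ is not a linear combination of the $C_l$, $l\in R$, on $D\times\{x:x_{S'}=\bar x\}$.

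Choose $|R|+1$ interior points $x^{(r)}$ of this slice with distinct $u$-coordinates. Choose a target $j$ and a directed path from $j$ to $i$, and let $l_0$ be its second last node. The entries of $B$ belonging to edges have a joint density at each interior point. Since $C_{l_0}(j,x^{(r)})$ is a nonzero polynomial in them, it is almost surely nonzero.

Now condition on all mechanisms except $\psi_i$. The gradients of $\psi_i$ at the points $x^{(r)}$ have a joint density. Hence so does the vector with entries
$$C_i(j,x^{(r)})=\sum_{l\in\mathrm{PA}(i)}B_{il}(x^{(r)})\,C_l(j,x^{(r)}).$$
The corresponding vectors for $l\in R$ are fixed by the conditioning and span a proper subspace of $\mathbb R^{|R|+1}$. This proves the claim.

For (A3), apply the claim with $i=Y$, $R=S$ and $S'=S\cup\{Y\}$. For (A4), list $\mathrm{PA}(Y)$ in a causal order and fix a rational interior point $\bar x$. We show that no $C_i$ is a combination of its predecessors $C_l$. If $i$ is a target, then $C_i(i,\cdot)=1$ and $C_l(i,\cdot)=0$. Otherwise, (B1) and (B2) allow us to apply the claim with $S'=\mathrm{PA}(Y)$. There are countably many such $\bar x$, so (A4) holds almost surely.

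*Meagreness.* Each exceptional event above lies in a null set that is a countable union of closed sets of models. For (A1), the existence of a zero of order greater than $d$ is a closed condition. For (A3) and (A4), bound the coefficients of the linear combination. For (A2), see the start of Appendix B. These closed sets are null for every base model and for arbitrarily small perturbations. They therefore have empty interior. ∎

## 5 Algorithm and Consistency

Suppose we have $n$ i.i.d. observations, of which $n_k$ have $I=k$. Let $\hat F_k$ be the empirical distribution function of $X$ in environment $k$. Fix a class $\mathcal K$ of models in which $Y$ is not a target. We assume that $\mathcal K$ is a finite union, over graphs, of sets that are compact in the $C^\infty$ topology. For example, one may bound each derivative and impose positive lower bounds on $p$ and $\partial_j\psi_j^k$. For a model $M$ with distribution functions $F_k^M$, define
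$$R(M)=\sum_{k=0}^1n_k\int_Q(\hat F_k-F_k^M)^2\,dx .$$
The estimator proceeds as follows.

1. Accept all $M\in\mathcal K$ with $R(M)\le1/(2\alpha)$.
2. If no model is accepted, report that the assumptions are rejected and set $\hat S=\emptyset$.
3. Otherwise, let $\hat S$ be the intersection of the parent sets of $Y$ in the accepted models.
4. If some accepted model has parent set $\hat S$, use it to estimate (4).

The intersection in the third step follows Peters et al. (2016).

**Theorem 6.** *If the true model lies in $\mathcal K$, then $P(\hat S\subseteq\mathrm{PA}(Y))\ge1-\alpha$ for all $n$. Now let $\alpha=\alpha_n\to0$ with $n\alpha_n\to\infty$, and let the true model satisfy the conclusions of Theorem 3.*

1. *If $Y\in D$, the assumptions are rejected with probability tending to one.*
2. *If $Y\in A\setminus D$ and the true model lies in $\mathcal K$, then $P(\hat S=\mathrm{PA}(Y))\to1$. If (B1) and (B2) also hold, the estimate of (4) converges uniformly in probability.*

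*Proof.* The true model $M^*$ satisfies $E\,R(M^*)\le\frac12$. By Markov's inequality, it passes the test with probability at least $1-\alpha$. This gives the coverage statement.

Let $\mathcal K'\subseteq\mathcal K$ be compact and contain no explanation. The $L^2$ distance between $(F_0^M,F_1^M)$ and the true pair is then at least some $c>0$ on $\mathcal K'$. So, for all $M\in\mathcal K'$,
$$R(M)^{1/2}\ge c\min(n_0,n_1)^{1/2}-R(M^*)^{1/2}.$$
With probability tending to one, no member of $\mathcal K'$ is accepted.

For the first statement, take $\mathcal K'=\mathcal K$. For the second, take the models whose parent set does not contain $\mathrm{PA}(Y)$. Then take the models with parent set $\mathrm{PA}(Y)$ whose function (4) is at uniform distance at least $\varepsilon$ from the true one. ∎

## 6 Conclusion and Future Work

For generic smooth monotone models, a single binary instrument reveals where it acts and identifies the parents of all its other descendants, with all variables confounded. Conditions (B1) and (B2) describe exactly when it also identifies a mechanism. Neither condition counts instruments or disjoint paths.

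The assumptions matter. Our proofs use scalar monotone noise, and they use smoothness and positivity up to the boundary of the cube, both for the true model and for its competitors. Linear shift models on $\mathbb R^d$ lie outside this class. Unknown orders are handled only for generic noise laws, and we make no claim about the parents of targets. The estimator shows that the identified quantities can be learned, but it is not computationally efficient and we have not evaluated it numerically. Unbounded supports, convergence rates and practical algorithms remain open.

## Appendix A: Further Results

In both appendices, $p$ denotes the unnormalized series in (B0). Equation (3) does not change when $p$ is multiplied by a constant.

**Lemma 7.** *Assume (B0).*

*(a) Let $\theta$ be one of the random functions. Let $L_1,\dots,L_k$ be continuous linear functionals that are linearly independent on the space of smooth perturbations of $\theta$. Then $(L_1\theta,\dots,L_k\theta)$ has a Lebesgue density. In particular, a nonconstant rational function of this vector has no atoms.*

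*(b) Let $\mathcal B$ be a countable union of closed sets of smooth positive functions on $Q$. Let $\mathcal R$ be a countable set of nonzero finite linear combinations of dictionary elements. The following event has probability zero: $p\in\mathcal B$, and for some $r\in\mathcal R$ we have $p+\eta r\notin\mathcal B$ for all small $\eta>0$.*

*Proof.* (a) Polynomials are dense in $C^\infty$. So there are $k$ terms of the series on which the functionals form an invertible matrix. Condition on all other coefficients.

(b) Fix $r\in\mathcal R$ and a rational $\delta>0$. The set of $p\in\mathcal B$ with $p+\eta r\notin\mathcal B$ for all $\eta\in(0,\delta)$ is Borel, being a difference of two countable unions of closed sets. It meets each line parallel to $r$ in a countable set. Condition on the coefficients of all dictionary elements not occurring in $r$, and apply Fubini's theorem. Then take the union over $r$ and $\delta$. ∎

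For $\psi_j^k$, the perturbations are the smooth multiples of $x_j(1-x_j)$. Part (a) thus applies to values and gradients at distinct points with $0<x_j<1$, and to $\partial_j\psi_j^k$ at distinct points with $x_j=0$. For $p$, we apply it to weighted integrals over a face. Nonzero such integrals are linearly independent of integrals over a lower-dimensional subset of that face.

Sums along orbits are a classical obstruction to equations such as (3); see Livšic (1972). We need the following version.

**Lemma 8.** *Let $t$ be an increasing $C^1$ diffeomorphism of $[\alpha,\beta]$ with no interior fixed point and with $t'(\alpha)\ne1\ne t'(\beta)$. Let $\mu>0$ be $C^1$ with $\mu(\alpha)=\mu(\beta)=1$, and let $s_0\in(\alpha,\beta)$. Then $s_0$ has a neighbourhood $U$ with the following property. If $H$ is continuous on $[\alpha,\beta]$ and $\Delta=H-\mu\cdot(H\circ t)$ vanishes outside $U$, then $\Delta(s_0)=0$.*

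*Proof.* Interior orbits converge geometrically to the endpoints in both time directions. Hence the products $\pi_n(s)=\prod_{k<n}\mu(t^ks)$ and $\Pi(s)=\prod_{k\in\mathbb Z}\mu(t^ks)$ are positive and continuous on $(\alpha,\beta)$. Telescoping gives
$$\sum_{n\in\mathbb Z}\pi_n(s)\,\Delta(t^ns)=H_--\Pi(s)H_+, \tag{6}$$
where $H_-$ and $H_+$ are the values of $H$ at the repelling and the attracting endpoint.

By continuity, $(1,\Pi(s_0))$ lies in the span of the vectors $(1,\Pi(s))$ with $s$ off the orbit of $s_0$. It therefore lies in the span of two of them, say for $s_1$ and $s_2$. Choose $U$ to miss the orbits of $s_1$ and $s_2$ and all other points of the orbit of $s_0$. Then (6) vanishes at $s_1$ and $s_2$, and so it vanishes at $s_0$. There it equals $\pi_0(s_0)\Delta(s_0)$. ∎

## Appendix B: Proof that (A2) Holds Almost Surely

Fix $Y$ and $W$, and write $K=K^W$. Let $\mathcal B$ be the set of $(\psi,p)$ for which (3) has a solution with Lipschitz gradient. Bounding $h$, its gradient and the Lipschitz constant defines a closed set, by the Arzelà–Ascoli theorem. So $\mathcal B$ is a countable union of closed sets. We show that $P(\mathcal B)=0$ unless $Y\notin D$ and $(W,Y)$ is compatible.

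### B.1 Preliminaries

Differentiating (2) gives
$$m_j(x):=\partial_jT_j(x)=\frac{\partial_j\psi_j^0(x)}{\partial_j\psi_j^1(Tx)} .$$
Put $m_S=\prod_{j\in S}m_j$ and $Q_S=\{x:x_S=0\}$. We have $p_1(Tx)\,m_V(x)=p(x)$. On $Q_{\{j\}}$, the map $T$ does not depend on the mechanism of $j$.

Let $E$ be a compatible list, possibly empty, and let $S$ be disjoint from $E$. Then $T$ maps $\Phi=\{x_E=e,\ x_S=0\}$ onto $\{x_E=T_Ee,\ x_S=0\}$, with Jacobian $m_{V\setminus(E\cup S)}$. Hence, for every bounded measurable $g$,
$$\int_{T\Phi}g\,p_1=\int_\Phi(g\circ T)\,\frac{p}{m_{E\cup S}} . \tag{7}$$
An integral over a single point means evaluation.

Call $S$ *sealed* if no target in $S$ has a parent outside $S$ and no target outside $S$ has a descendant in $S$. Write $e_a$ for the $a$-th unit vector.

**Lemma 9.** *Almost surely, the mechanisms have the following properties.*

*(a) For $a\in D$, the map $t_a(s)=T_a(se_a)$ has derivative different from one at each of its fixed points. In particular, $m_a(0)=t_a'(0)\neq1$.*

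*(b) Let $x\in\{0,\frac12\}^V$ equal $\frac12$ along a directed path from a target to $i$. Then $T_i(x)\ne x_i$.*

*(c) If $m_S$ is constant on $Q_S$, then $S$ is sealed.*

*Proof.* (a) Let $\omega_a$ be as in the proof of Theorem 3. The claim holds if $s\mapsto\omega_a(se_a)$ is nonzero at $0$ and $1$ and has only simple zeros. The coefficient of the constant dictionary element shifts this function by a constant, so Sard's theorem applies.

(b) We use induction along the path. By (2), $T_i(x)=x_i$ means that $\psi_i^1$ at $((Tx)_{\mathrm{PA}(i)},\frac12)$ equals $\psi_i^0$ at $(x_{\mathrm{PA}(i)},\frac12)$. These points do not depend on the mechanism of $i$. If $i$ is a target, the two functions are independent. Otherwise, the two points differ by induction. In both cases Lemma 7(a) applies.

(c) Suppose that $S$ is not sealed. Let $x$ equal $0$ on $S$ and $\frac12$ elsewhere. If a target $j\in S$ has a parent outside $S$, then $m_S(x)/m_S(0)$ is $\partial_j\psi_j^0(x)/\partial_j\psi_j^0(0)$ times a factor not depending on $\psi_j^0$.

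Otherwise, take a directed path from a target outside $S$ into $S$, and let $j$ be its first node in $S$. Then $j\notin D$ and $m_j(0)=1$. By (b), $(Tx)_{\mathrm{PA}(j)}\ne x_{\mathrm{PA}(j)}$. The ratio $m_S(x)/m_S(0)$ is now $\partial_j\psi_j(x)/\partial_j\psi_j(Tx)$ times a factor not depending on $\psi_j$. In both cases, Lemma 7(a) shows that the ratio almost surely differs from one. ∎

From now on we condition on mechanisms with these properties. For $b\notin S$, write $S'=S\cup\{b\}$. By (7),
$$\lambda(S,b):=\frac{p_0(x_b=0\mid x_S=0)}{p_1(x_b=0\mid x_S=0)}
=\frac{\int_{Q_{S'}}p}{\int_{Q_{S'}}p/m_{S'}}\cdot\frac{\int_{Q_S}p/m_S}{\int_{Q_S}p}. \tag{8}$$
If $m_S$ and $m_{S'}$ are constant on their respective faces, then $\lambda(S,b)=m_b(0)$. Otherwise $\lambda(S,b)$ has no atoms, by Lemma 7(a). In particular, it has no atoms unless both $S$ and $S'$ are sealed.

### B.2 Step 1: the corner

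Since $K0=0$, equation (3) at $w=0$ states that $\lambda(W,Y)=1$. By (8) and Lemma 9, this has probability zero if $Y\in D$ or if $W\cup\{Y\}$ is not sealed.

### B.3 Step 2: an edge

Let $a\in W$ be a target, and let $S$ be the set of its predecessors in $W$. Suppose that $S$ or $S\cup\{a\}$ is not sealed. We show that $P(\mathcal B)=0$.

The map $K$ preserves zero coordinates, so $K(se_a)=t(s)e_a$. Here $t=F_1^{-1}\circ F_0$, where $F_k$ is the distribution function of $X^a$ given $X^S=0$ and $I=k$. We abbreviate $\ell_k(se_a)$ and $h(se_a)$ by $\ell_k(s)$ and $h(s)$. On this edge, (3) reads
$$c(s):=\ell_0(s)-\ell_1(ts)=h(s)-h(ts).$$
The derivative $\lambda=t'(0)=\lambda(S,a)$ has no atoms, and $t_a'(0)\neq1$. So, almost surely, $\lambda\ne1$ and $t_a'(0)$ is not an integer power of $\lambda$. Fix such a $p$ for which (3) has a solution $h$.

*Choice of a location.* Let $\beta$ be the smallest positive fixed point of $t$. For a small rational $s_0\in(0,\beta)$, the point $t_a(s_0)$ lies strictly between two consecutive points of the $t$-orbit of $s_0$. Choose a rational box $U$ that is a neighbourhood of $z=s_0e_a$ in $Q$. Choose closed intervals $U_0\supseteq\{x_a:x\in U\}$ and $U_1\supseteq T_a(U)$. We take them so small that $t(s_0)\notin U_1$ and the set
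$$J=U_0\cup t^{-1}(U_1)\subset(0,\beta)$$
meets the orbit of $s_0$ only in $s_0$ and misses some other orbit in $(0,\beta)$.

*Choice of a perturbation.* Let $\rho$ be a bump in the variables other than $x_Y$, with $\rho(z)=1$. Choose it so that $r_\varepsilon=\rho\,\chi(x_Y/\varepsilon)$ is supported in $U$ for small rational $\varepsilon$. On the span of the dictionary elements supported in $U$, consider the linear map
$$\Lambda r=\Big(\int_{Q_S}r,\ \int_{Q_S}r/m_S\Big).$$
Fix a linear right inverse $\Lambda^+$ on its image, and put $r=r_\varepsilon-\Lambda^+\Lambda r_\varepsilon$. Then $\Lambda r=0$. Since $Y\notin S$, we have $\Lambda r_\varepsilon=O(\varepsilon)$, so $r-r_\varepsilon=O(\varepsilon)$ uniformly. These directions $r$ range over a countable set that depends only on $\psi$.

*Effect of the perturbation.* We mark quantities computed from $p+\eta r$ by a subscript $\eta$. By (7) and $\Lambda r=0$, the function $F_k$ is unchanged outside $U_k$. The same is true of $\ell_k$. Thus $t_\eta=t$ and $c_\eta=c$ outside $J$.

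The function $F_0$ changes by $O(\eta\varepsilon)$. So, for small $\eta$, we have $t_\eta(s_0)=t(s_0)+O(\eta\varepsilon)$, and this point lies outside $U_1$. In the conditional density defining $\ell_0(s_0)$, the numerator is an integral over $x_Y=0$, while the denominator also integrates over $x_Y$. Therefore
$$\ell_{0,\eta}(s_0)-\ell_0(s_0)=\eta\big(\kappa+O(\varepsilon)\big)+O(\eta^2).$$
Here $\kappa>0$ is the ratio of the integrals of $\rho$ and $p$ over $\{x_W=z_W,\ x_Y=0\}$. Define
$$\Delta(s)=c_\eta(s)-c(s)+h(t_\eta s)-h(ts).$$
This function vanishes outside $J$. Since $h$ and $\ell_1$ are Lipschitz,
$$\Delta(s_0)=\eta\big(\kappa+O(\varepsilon)\big)+O(\eta^2).$$
Fix $\varepsilon$ so small that $\Delta(s_0)\ne0$ for all small $\eta>0$.

*Contradiction.* Suppose that (3) had a solution $h_\eta$ for such an $\eta$. Then $H=h_\eta-h$ satisfies $H-H\circ t_\eta=\Delta$. For small $\eta$, the $t_\eta$-orbit of $s_0$ meets $J$ only in $s_0$. The orbit that misses $J$ is unchanged. Both orbits connect $0$ and $\beta$ in the same direction, so $\Delta$ has the same sum along both. These sums are $\Delta(s_0)\neq0$ and $0$, which is impossible. Lemma 7(b) now gives $P(\mathcal B)=0$.

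### B.4 Step 3: a curve

By Steps 1 and 2, we may assume that $Y\notin D$ and that all sets considered there are sealed. Consequently, every target with a descendant in the list $(W,Y)$ belongs to $W$. Every target in $W$ comes after all of its parents and before all of its descendants in the list.

Suppose that $(W,Y)$ is not compatible. Let $v$ be its first member in $A$ that has a parent $u$ not preceding it. Let $E$ be the compatible list of predecessors of $v$. Then $v\notin D$, and every target that is an ancestor of $v$ lies in $E$.

*An invariant curve.* Choose a directed path from a target $a$ to $v$ that contains no other target. Its nodes in $E$ form an initial segment. Let $x^*$ equal $\frac12$ on the nodes of the path other than $v$, and $0$ elsewhere. Define $\gamma(s)\in[0,1]^E$ by three requirements:

- its $a$-coordinate is $s$;
- its coordinates off the path are zero;
- $\psi_j(\gamma(s))=\psi_j(x^*)$ for the other path nodes $j\in E$.

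Write $t=t_a$. Then $\gamma(\frac12)=x^*_E$, and (2) gives $T_E\gamma(s)=\gamma(ts)$. By Lemma 9, the point $\frac12$ lies strictly between two consecutive fixed points $\alpha<\beta$ of $t$, at which $t'\neq1$.

Put $\Phi_s=\{x_E=\gamma(s),\ x_v=0\}$. By (7),
$$\mu(s):=\frac{p_0(x_v=0\mid x_E=\gamma(s))}{p_1(x_v=0\mid x_E=\gamma(ts))}=\frac{\int_{\Phi_s}p}{\int_{\Phi_s}p/m_v}. \tag{9}$$
On $\Phi_\alpha$ and $\Phi_\beta$, the map $T$ fixes the coordinates in $E$. No ancestor of $v$ outside $E$ is a target, so $T$ fixes all ancestors of $v$ there. Hence $m_v=1$ on both faces, and $\mu(\alpha)=\mu(\beta)=1$.

We claim that $m_v$ is not constant on $\Phi_{1/2}$, for almost all mechanisms. Let $x^{**}\in\Phi_{1/2}$ be obtained from $x^*$ by setting the $u$-coordinate to $\frac13$. With $L(x)=\partial_v\psi_v(x_{\mathrm{PA}(v)},0)$,
$$\frac{m_v(x^*)}{m_v(x^{**})}=\frac{L(x^*)\,L(Tx^{**})}{L(Tx^*)\,L(x^{**})}.$$
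On $\mathrm{PA}(v)$, the point $x^*$ differs from $x^{**}$. It also differs from $Tx^*$ there, by Lemma 9(b). So the factor $L(x^*)$ does not cancel, and Lemma 7(a) proves the claim. We condition on such mechanisms.

*Case $v=Y$.* Here $W=E$ and $K=T_E$. Along the curve, (3) becomes
$$\log\mu(s)=h(\gamma(s))-h(\gamma(ts)).$$
Take $U$ from Lemma 8 with multiplier one and $s_0=\frac12$. As $m_v$ is not constant on $\Phi_{1/2}$, there is a bump $r$ supported in $\{x_a\in U\}$ with
$$\int_{\Phi_{1/2}}r\,\big(1-\mu(\tfrac12)/m_v\big)\ne0 .$$
By (9), replacing $p$ with $p+\eta r$ for small $\eta>0$ changes $\mu(\frac12)$ and leaves $\mu$ unchanged outside $U$. If (3) had solutions $h$ and $h_\eta$ for both densities, then $H=(h_\eta-h)\circ\gamma$ would contradict Lemma 8. Lemma 7(b) gives $P(\mathcal B)=0$.

*Case $v\ne Y$.* Let $w(s)\in[0,1]^W$ equal $\gamma(s)$ on $E$ and zero elsewhere. Vary only the $v$-coordinate of $w(s)$. Its image under $K$ then keeps the $E$-coordinates $\gamma(ts)$, and the coordinates after $v$ stay zero. The $v$-coordinate of the image has derivative $\mu(s)$. Differentiating (3) therefore gives
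$$c(s):=\partial_v\ell_0(w(s))-\mu(s)\,\partial_v\ell_1(w(ts))=\partial_vh(w(s))-\mu(s)\,\partial_vh(w(ts)). \tag{10}$$
Take $U$ from Lemma 8 with multiplier $\mu$ and $s_0=\frac12$. Perturb $p$ by $\eta r$, where $r=x_v\tilde r$ and $\tilde r$ is a bump supported in $\{x_a\in U\}$.

Both $p_0$ and $p_1$ are unchanged on $\{x_v=0\}$, and hence so is $\mu$. On that face, $\partial_vp_0(x)$ changes by $\eta\tilde r(x)$, and $\partial_vp_1(Tx)$ changes by $\eta\tilde r(x)/(m_vm_V)(x)$. It follows that $c$ changes by $\eta\Delta$, where $\Delta$ does not depend on $\eta$ and vanishes outside $U$.

To compute $\Delta(\frac12)$, put $\Gamma=\{x_W=w(\frac12)\}$ and $\Gamma_0=\Gamma\cap\{x_Y=0\}$. The change of variables in (7) gives
$$\Delta(\tfrac12)=\int_{\Gamma_0}\tilde r\,k_0-\int_\Gamma\tilde r\,k,$$
where
$$k_0=\frac1{\int_{\Gamma_0}p}-\frac{\mu(\frac12)}{m_v\,m_{W\cup\{Y\}}\int_{\Gamma_0}p/m_{W\cup\{Y\}}},\qquad
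k=\frac1{\int_{\Gamma}p}-\frac{\mu(\frac12)}{m_v\,m_W\int_{\Gamma}p/m_W}.$$
Let $z\in\Gamma_0$ equal $x^*$ on $E$ and zero elsewhere. The value $\mu(\frac12)$ is a ratio of two linearly independent integrals over $\Phi_{1/2}$, because $m_v$ is not constant there. The other integrals in $k_0$ are taken over the lower-dimensional subset $\Gamma_0$. By Lemma 7(a), $k_0(z)\ne0$ almost surely.

Now take $\tilde r=\rho\,\chi(x_Y/\varepsilon)$, with $\rho$ a sufficiently narrow bump around $z$ in the other variables. The first integral in $\Delta(\frac12)$ is then nonzero and does not depend on $\varepsilon$. The second is $O(\varepsilon)$. So $\Delta(\frac12)\ne0$ for small $\varepsilon$.

If (3) had solutions $h$ and $h_\eta$ for both densities, then (10) would show that $H(s)=\partial_v(h_\eta-h)(w(s))$ satisfies
$$H-\mu\cdot(H\circ t)=\eta\Delta .$$
This contradicts Lemma 8. Once more, Lemma 7(b) gives $P(\mathcal B)=0$.

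There are finitely many pairs $(W,Y)$, so (A2) holds almost surely for all $Y$ at once. ∎
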